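\documentclass[aps,prb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qh}{\hat{\bf q}}
\newcommand{\sh}{\hat{\bf s}}
\newcommand{\zh}{\hat{\bf z}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Three-dimensional vector imaging with a tip-enhanced magnetic
microscope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an apertureless magneto-optical microscope can determine all
three components of the magnetization, at every point inside a sample. Three
fixed laser beams of one frequency illuminate a tip, and the signal is the
change in the scattering amplitude when source and detector are interchanged.
This signal has no nonmagnetic background. We prove that, to first order in
the magneto-optical constant, its values on any open set of tip positions fix
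the magnetization uniquely. Retardation, all multipoles of the tip, and all
tip--sample reflections are included. The result holds for every absorbing
tip of revolution at all but finitely many angles of incidence, and for every
other shape at all but isolated sizes. The same beams determine the remaining
six components of the dielectric tensor. Without retardation only the curl of
the magnetization is visible. For a dipole tip we reconstruct it explicitly,
and we recover the vector magnetization of a film from a single scan at
constant height.
\end{abstract}
\maketitle

\section{Background}

Domain walls, vortices and skyrmions are vector structures that vary over
nanometers, both along a sample and into it. They can be mapped in three
dimensions by x-ray tomography, in which the sample is rotated in a
synchrotron beam~\cite{Donnelly}. Probes of the stray field cannot do the
same, even in principle, since many magnetization patterns produce no field
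on the side where the probe is~\cite{Mallinson}. It is therefore natural to
ask how much an optical scanning probe can see.

Johansson, Apell, and Penn~\cite{JAP} proposed a microscope in which a laser
illuminates a metal tip above a ferromagnet. For a spherical tip and a
uniform in-plane magnetization they solved the retarded scattering problem to
first order in the off-diagonal dielectric element $\epsilon_1$. They found a
magnetic circular polarization up to two orders of magnitude above that of
the usual Kerr effect. It comes partly from an \emph{ordinary} Kerr effect,
which acts on the laser beam, and partly from a \emph{tip} Kerr effect, which
acts on light passing between tip and sample. Two problems remained. The
magnetic signal lies on a larger nonmagnetic background that depends on the
tip. Also, since the magnetization was uniform, the calculation did not show
what an image reveals about the sample.

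Both problems have been studied elsewhere. Kosobukin~\cite{Kosobukin}
calculated the signal from perpendicular domains for dipolar probes, and
Walford \emph{et al.}~\cite{Walford} used reciprocity to obtain the response
to a general magnetization. These works predict the image of a given sample.
Rejecting the background by interchanging source and detector is the
principle of the Sagnac magnetometer~\cite{Kapitulnik}, which has been
combined with near-field optics~\cite{Petersen}. The inverse problem has been
developed for nonmagnetic samples under the name of near-field
tomography~\cite{Carney,Govyadinov}. The closest work is that of Sun
\emph{et al.}~\cite{Sun}, who showed that scanning a tip through a volume
permits an approximate reconstruction of a dielectric sample. We take the
idea of a volume scan from them. That theory concerns a scalar susceptibility
and a pointlike tip. A general dielectric tensor has recently been recovered
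from linearized far-field data~\cite{Chen}, but there the beam directions are
varied, and only spatial frequencies below the diffraction limit are measured
directly.

Here we solve the uniqueness problem for the model of Ref.~\onlinecite{JAP},
extended to an arbitrary magnetization and a nonspherical tip. We prove that
three background-free signals, recorded with fixed beams as the tip moves,
determine the vector ${\bf M}(x,y,z)$. To our knowledge this has not been
shown before for a near-field optical microscope, even with a point tip. The
two Kerr processes turn out to have different roles. The ordinary one, like a
stray field, carries no depth resolution. The depth information comes from
the tip Kerr effect.

Section~\ref{theory} sets up the scattering problem and proves the main
result. Section~\ref{dipole} treats a small sphere without retardation, where
the inversion can be written down. Section~\ref{results} discusses resolution
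and the limits of the theory. The Appendix evaluates a determinant needed in
the proof.

\section{Theory}
\label{theory}

\subsection{Basic considerations}

The sample occupies $z>0$, with vacuum in $z<0$. Fields vary as
$e^{-i\omega t}$, $k=\omega/c$, and polarizations are given in units of
$\epsilon_0$. The dielectric tensor of the sample is $\epsilon_S+V({\bf r})$.
The scalar $\epsilon_S$ is known and $\im\epsilon_S>0$. The unknown $V$ is a
bounded complex $3\times3$ matrix function that vanishes outside a bounded
part of a layer $0\le z\le t$. This region may be arbitrarily large.

The tip has a scalar dielectric function $\epsilon_T$ with
$\im\epsilon_T>0$. It consists of the points ${\bf r}_0+{\bf u}$, where
${\bf u}$ ranges over an open set $\Omega$ contained in the ball
$|{\bf u}|\le L$. Its position is ${\bf r}_0=({\bf X},-h)$, and it clears the
surface when $h>h_c=\sup_\Omega u_z$.

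We use three $p$ polarized plane waves, $a=1,2,3$, with a common angle of
incidence $0<\theta<\pi/2$. Their in-plane directions $\qh_a$ are $120^\circ$
apart. Their wave vectors $({\bf q}_a,p_0)$ and polarization vectors are
\be
 {\bf q}_a=k\sin\theta\,\qh_a,\qquad p_0=k\cos\theta,\qquad
 {\bf e}_a=\cos\theta\,\qh_a-\sin\theta\,\zh .
\ee
The three ${\bf e}_a$ are linearly independent.

Let ${\bf E}^0_a$ be the field of beam $a$ with no tip and $V=0$. Let
${\bf E}_a$ be the field with the tip present, still with $V=0$. If
${\bf P}^{\rm tot}_b$ is the polarization that beam $b$ induces in the tip
and in $V$, we define
\be
 S_{ab}=\int{\bf E}^0_a\cdot{\bf P}^{\rm tot}_b\,d^3r .
\ee
By reciprocity, the ${\bf e}_a$ component of the field scattered back along
beam $a$ is $k^2e^{ikr}S_{ab}/4\pi r$. None of these directions is specular.

We write $({\bf E},{\bf P})=\int{\bf E}\cdot{\bf P}$ and
$\langle{\bf E},{\bf P}\rangle=\int{\bf E}^*\cdot{\bf P}$, and $\|\cdot\|$ is
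the $L^2$ norm. If $G$ is the Green operator of a passive system, then
$\im\langle{\bf P},G{\bf P}\rangle$ is proportional to the power delivered by
${\bf P}$ and is nonnegative.

\subsection{Sample dielectric tensor and the magnetic signal}

Let ${\cal G}$ be the Green operator of the tip and the unperturbed sample,
restricted to the support of $V$. It is symmetric. The power delivered by a
source is at least the power absorbed in the sample, so
$\im\langle{\bf P},{\cal G}{\bf P}\rangle\ge
\im\epsilon_S\|{\cal G}{\bf P}\|^2$. Hence
$\|{\cal G}\|\le1/\im\epsilon_S$, an estimate of the type used in
Ref.~\onlinecite{Miller}. For $\|V\|<\im\epsilon_S$ we therefore have the
convergent series
\be
 S_{ab}=S^{(0)}_{ab}+\sum_{n\ge0}({\bf E}_a,V({\cal G}V)^n{\bf E}_b),
 \label{born}
\ee
where $S^{(0)}_{ab}=S^{(0)}_{ba}$ is the amplitude for $V=0$. The first-order
term is
\be
 S^{(1)}_{ab}=({\bf E}_a,V{\bf E}_b).
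 \label{first}
\ee

A magnetization ${\bf m}={\bf M}/M_s$, with $|{\bf m}|\le1$, gives the
antisymmetric tensor
\be
 V{\bf E}=\epsilon_1\,{\bf E}\times{\bf m},\qquad\epsilon_1\ne0 .
\ee
For ${\bf m}=\hat{\bf y}$ this is the tensor of Ref.~\onlinecite{JAP}. Our
magnetic signals are the three differences
\be
 A_{ab}=\tfrac12(S_{ab}-S_{ba}).
\ee
They vanish for any structure with a symmetric dielectric tensor, whatever
the shape of the tip or the roughness of the surface. For antisymmetric $V$,
the $n$th term of Eq.~(\ref{born}) acquires a factor $(-1)^{n+1}$ when $a$
and $b$ are interchanged. Only even $n$ then contribute to $A_{ab}$, and with
$\eta=|\epsilon_1|/\im\epsilon_S<1$,
\be
 \Big|A_{ab}-\epsilon_1\!\int{\bf m}\cdot({\bf E}_a\times{\bf E}_b)\,d^3r\Big|
 \le|\epsilon_1|\,\|{\bf E}_a\|\,\|{\bf E}_b\|\,\frac{\eta^2}{1-\eta^2}.
 \label{signal}
\ee
The norms are taken over the support of ${\bf m}$. The linear term is a
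response formula of the kind found in Ref.~\onlinecite{Walford}. Our task is
to invert it.

\subsection{Surface response}

We use lateral Fourier transforms
$\hat f({\bf q})=\int f e^{-i{\bf q}\cdot{\bf r}_\|}d^2r_\|$ and the notation
\be
 p=\sqrt{k^2-q^2},\quad p_S=\sqrt{p^2+(\epsilon_S-1)k^2},\quad
 \sh=\zh\times\qh,\quad
 {\bf v}_\pm=p\,\qh\pm q\,\zh,\quad {\bf n}_\pm=p_S\qh\pm q\,\zh .
\ee
The roots have nonnegative real and imaginary parts. A polarization ${\bf P}$
on the tip has the form factor
\be
 {\bf F}[{\bf P}]({\bf q})=\int_\Omega{\bf P}({\bf u})\,
 e^{-i{\bf q}\cdot{\bf u}-ipu_z}\,d^3u .
\ee
In vacuum it sends toward the surface plane waves of amplitude
$(i/2p)(k^2\sh\sh+{\bf v}_-{\bf v}_-)\cdot{\bf F}$. Applying the Fresnel
formulas, with ${\bf X}=0$, we get the field in the sample,
\be
 \hat{\bf E}({\bf q},z)=e^{iph+ip_Sz}\,W({\bf q})\,{\bf F}[{\bf P}]({\bf q}),
 \qquad W=i\,(c_s\,\sh\sh+c_p\,{\bf n}_-{\bf v}_-),
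 \label{trans}
\ee
where $c_s=k^2/(p+p_S)$ and $c_p=1/(\epsilon_Sp+p_S)$. The field reflected
back to the tip is $R(h){\bf P}$, where $R(h)$ has the kernel
\be
 \int\!\frac{d^2q}{(2\pi)^2}\,\frac{i}{2p}
 \left(k^2\rho_s\,\sh\sh-\rho_p\,{\bf v}_+{\bf v}_-\right)
 e^{i{\bf q}\cdot({\bf u}-{\bf u}')+ip(2h-u_z-u_z')},
 \label{refl}
\ee
with $\rho_s=(p-p_S)/(p+p_S)$ and
$\rho_p=(\epsilon_Sp-p_S)/(\epsilon_Sp+p_S)$.

For real ${\bf q}$, $W$ is continuous, also at $q=0$ and $q=k$. For
$\re h>h_c$ the transform (\ref{trans}) decays exponentially in $q$,
uniformly in $z\ge0$, and $R(h)$ is analytic in $h$.

We also need complex $p$. In the closed first quadrant $\im p_S^2>0$, so
$p_S$ is analytic there and lies in the open first quadrant. Thus
$p+p_S\ne0$. A zero of $\epsilon_Sp+p_S$ would require
$p^2=k^2/(\epsilon_S+1)$, which is impossible because $\im p^2\ge0$. The
tensors and exponentials above are unchanged under
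$(q,\qh)\to(-q,-\qh)$. An average over the direction $\qh$, denoted by an
overbar, is therefore even in $q$ and has no branch point at $p=k$.

Now let $\Phi({\bf q})$ be either the integrand of Eq.~(\ref{refl}) without
the factor $e^{2iph}$, or a product of components of
$W({\bf q}){\bf F}({\bf q})$ and $W(-{\bf q}){\bf F}'(-{\bf q})$ with a
bounded analytic function of $p$. Then $p\overline\Phi$ is analytic in the
first quadrant. In the strip $0\le\re p\le k$ we have $|q|\le\im p+2k$, so it
is bounded there by a polynomial times $e^{4L\,\im p}$. Since
$q\,dq=-p\,dp$, the radial integral runs from $p=k$ to $0$ and on to
$i\infty$. For $h>2L$ we may move this path to $p=k+iy$ and obtain
\be
 \int\!\frac{d^2q}{(2\pi)^2}\,e^{2iph}\Phi
 =-\frac{i}{2\pi}\,e^{2ikh}\int_0^\infty\! dy\,(k+iy)\,e^{-2yh}\,
 \overline\Phi\big|_{p=k+iy}.
 \label{contour}
\ee
In particular, for $\re h>2L$,
\be
 \|R(h)\|\le C(\re h)\,e^{-2k\,\im h},\qquad C(x)\to0\quad(x\to\infty).
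 \label{Rbound}
\ee

\subsection{Scattering from the tip}

Let $G_0$ be the vacuum Green operator on $L^2(\Omega)$ and
$\chi=\epsilon_T-1$. An external field ${\bf w}$ induces in the isolated tip
the polarization ${\cal T}{\bf w}$, where ${\cal T}=(\chi^{-1}-G_0)^{-1}$.
This operator contains all multipoles. Passivity gives
$\im\langle{\bf P},(\chi^{-1}-G_0){\bf P}\rangle\le
\im(\chi^{-1})\|{\bf P}\|^2$, with $\im(\chi^{-1})<0$. Hence the inverse
exists and is bounded, and
\be
 \im\langle{\bf w},{\cal T}{\bf w}\rangle>0\qquad({\bf w}\ne0).
 \label{ext}
\ee
The same argument applied to $G_0+R(h)$ shows that $1-{\cal T}R(h)$ is
invertible for real $h>h_c$. Above the surface, at ${\bf X}=0$, beam $a$ thus
induces
\be
 {\bf P}_a(h)=[1-{\cal T}R(h)]^{-1}\,{\cal T}
 \left(e^{-ip_0h}{\bf w}_a+e^{ip_0h}{\bf w}^r_a\right).
 \label{Pa}
\ee
Here ${\bf w}_a={\bf e}_ae^{i{\bf q}_a\cdot{\bf u}+ip_0u_z}$, and
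${\bf w}_a^r$ is its reflection. Neither depends on $h$. In the sample,
${\bf E}_a-{\bf E}_a^0$ is given by Eq.~(\ref{trans}) with
${\bf P}={\bf P}_a(h)$.

One further object is needed. With ${\bf F}_a={\bf F}[{\cal T}{\bf w}_a]$,
define a linear map on $3\times3$ matrices $\mu$ by
\be
 ({\cal L}(p)\mu)_{ab}=\overline{
 \big(W({\bf q}){\bf F}_a({\bf q})\big)\cdot\mu\,
 \big(W(-{\bf q}){\bf F}_b(-{\bf q})\big)},\qquad
 \Delta(p)=\det{\cal L}(p).
 \label{Ldef}
\ee
This $9\times9$ determinant is analytic in the closed first quadrant. It
involves only the Fresnel coefficients and the scattering amplitudes of the
isolated tip. The Appendix shows that $\Delta$ is not identically zero in
either of two cases.
\begin{itemize}
\item[(a)] The tip is a body of revolution about the surface normal, of any
size, and $\theta$ avoids a finite set.
\item[(b)] The shape of the tip and $\theta$ are arbitrary, and the factor by
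which the tip is scaled avoids a discrete set. All sufficiently small sizes
are allowed.
\end{itemize}
Case (a) includes spheres of every radius.

\subsection{Solution of the inverse problem}
\label{inverse}

We can now state the main result.

\medskip\noindent\textbf{Theorem.} \emph{Suppose that $\Delta\not\equiv0$, as
in cases (a) and (b). Let $U$ be any nonempty open set of tip positions with
$h>h_c$. If the nine amplitudes $S^{(1)}_{ab}$ are constant on $U$, then
$V=0$ almost everywhere. In particular, the first-order signals $A_{12}$,
$A_{23}$ and $A_{31}$ on $U$ determine ${\bf m}({\bf r})$ uniquely, even if
they are known only up to additive constants.}

\medskip
The second statement follows by applying the first to the difference of two
magnetizations. Only this difference needs to have bounded support, so
textures in an extended ferromagnet are covered. The proof has three steps.

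\emph{Extension to all tip positions.} By Eq.~(\ref{Pa}), ${\bf P}_a$ is
analytic in $h$ near every real $h>h_c$. Moving the tip sideways replaces
${\bf E}_a({\bf r}_\|,z)$ by
$e^{i{\bf q}_a\cdot{\bf X}}{\bf E}_a({\bf r}_\|-{\bf X},z)$. Because
Eq.~(\ref{trans}) decays exponentially in $q$, the amplitude $S^{(1)}_{ab}$
is real analytic in $({\bf X},h)$. It is therefore constant for all ${\bf X}$
and all $h>h_c$.

Let $K={\bf E}_a{\bf E}_b-{\bf E}_a^0{\bf E}_b^0$, a dyadic evaluated at
${\bf X}=0$, and write $V\!:\!K=\sum V_{ij}K_{ij}$. Then
\be
 S^{(1)}_{ab}-({\bf E}^0_a,V{\bf E}^0_b)=
 e^{i({\bf q}_a+{\bf q}_b)\cdot{\bf X}}\!\int\!\frac{d^2Q}{(2\pi)^2}\,
 e^{i{\bf Q}\cdot{\bf X}}\!\int_0^t\!dz\,
 \hat V({\bf Q},z)\!:\!\hat K(-{\bf Q},z;h).
 \label{conv}
\ee
The transform $\hat K$ is a sum of two shifted copies of Eq.~(\ref{trans})
and one convolution of two such functions. It is continuous and exponentially
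decaying in ${\bf Q}$, uniformly in $z$. The right side of Eq.~(\ref{conv})
thus tends to zero as $|{\bf X}|\to\infty$. Being constant, it vanishes, and
so does the $z$ integral for every ${\bf Q}$ and $h$.

\emph{Reduction to a layered sample.} Assume that $V\ne0$. Since its support
is bounded, $\hat V$ has a convergent Taylor series in ${\bf Q}$. Let $j$ be
the lowest order whose coefficients do not vanish for almost all $z$. Along a
suitable direction,
\be
 \hat V({\bf Q},z)=Q^j\mu(z)+O(Q^{j+1})
\ee
uniformly in $z$, with a bounded matrix function $\mu\ne0$. Dividing by $Q^j$
and letting $Q\to0$ gives
\be
 D_{ab}(h)\equiv\int_0^t\mu(z)\!:\!\hat K(0,z;h)\,dz=0\qquad(h>h_c).
\ee
Introduce the entire function
$\tilde\mu(p_S)=\int_0^t\mu(z)e^{2ip_Sz}dz$, which is bounded for
$\im p_S\ge0$. Equation (\ref{trans}) yields
\begin{align}
 D_{ab}(h)={}&e^{ip_0h}\big(\lambda_a[{\bf P}_b]+\lambda'_b[{\bf P}_a]\big)
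 \nonumber\\
 &+\int\!\frac{d^2q}{(2\pi)^2}\,e^{2iph}\,
 \big(W{\bf F}[{\bf P}_a]\big)({\bf q})\cdot\tilde\mu(p_S)\,
 \big(W{\bf F}[{\bf P}_b]\big)(-{\bf q}).
 \label{D}
\end{align}
The first line is the ordinary Kerr effect. In it, the lateral integral of
${\bf E}^0_a$ against the tip field selects ${\bf q}=-{\bf q}_a$, where
$p=p_0$. Thus $\lambda_a$ and $\lambda'_b$ are bounded linear functionals
that do not depend on $h$. The second line is the tip Kerr effect.

\emph{Removal of the multiple scattering.} The polarizations ${\bf P}_a$
depend on $h$ in a complicated way. We simplify them by giving $h$ an
imaginary part $\sigma$, which damps every round trip between tip and
surface. By Eq.~(\ref{Rbound}) there is an $h_0>2L+1$ such that
$\|{\cal T}R(h)\|\le\frac12$ for $\re h\ge h_0-1$ and $\sigma\ge-1$. With
Eq.~(\ref{contour}) used for the second line of Eq.~(\ref{D}), $D_{ab}$ is
analytic in this region. It vanishes on the real axis and hence throughout.

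On the line $h=h_0+i\sigma$, as $\sigma\to+\infty$, Eq.~(\ref{Pa}) gives
\be
 {\bf P}_a=e^{-ip_0h}\left[{\cal T}{\bf w}_a
 +e^{2ip_0h}{\cal T}{\bf w}^r_a+O(e^{-2k\sigma})\right].
\ee
We insert this in Eq.~(\ref{D}). The second line carries the factor
$e^{2i(k-p_0)h}$, so its terms containing ${\bf w}^r$ are also
$O(e^{-2k\sigma})$. The result is
\be
 0=C_0+C_1e^{2ip_0h}+e^{2i(k-p_0)h}J(h)+O(e^{-2k\sigma}),
 \label{asym}
\ee
where $C_0$ and $C_1$ are constants and
\be
 J(h)=-\frac{i}{2\pi}\int_0^\infty dy\,(k+iy)\,e^{-2yh}
 \left[{\cal L}(p)\,\tilde\mu(p_S)\right]_{ab}\Big|_{p=k+iy}.
 \label{J}
\ee
The function $J$ is bounded and analytic for $\re h\ge h_0$. By the
Riemann--Lebesgue lemma, $J(h_0+i\sigma)\to0$.

Since $0<p_0<k$, the limit $\sigma\to\infty$ of Eq.~(\ref{asym}) gives
$C_0=0$. If $2p_0\le k$, dividing by $e^{2ip_0h}$ gives $C_1=0$ as well, and
then $J=O(e^{-2p_0\sigma})$. If $2p_0>k$, we get
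$J=O(e^{-2(2p_0-k)\sigma})$ directly. In both cases $J$ decays exponentially,
so that
\be
 \int_{-\infty}^{\infty}\frac{\ln|J(h_0+i\sigma)|}{1+\sigma^2}\,d\sigma
 =-\infty .
\ee
For a function that is bounded and analytic in a half-plane and continuous up
to its boundary, this integral is finite unless the function vanishes
identically~\cite{Koosis}. Hence $J\equiv0$.

Uniqueness of the Laplace transform in Eq.~(\ref{J}), applied for all $a$ and
$b$, gives ${\cal L}(p)\tilde\mu(p_S)=0$ on the line $p=k+iy$. The zeros of
$\Delta$ are isolated, so the entire function $\tilde\mu$ vanishes on an arc.
Thus $\mu=0$, which is a contradiction. This proves the theorem.

\subsection{Higher orders in the magneto-optical response}
\label{higher}

A practical reconstruction uses finitely many unknowns, and the result then
extends to the exact signal. Let ${\bf m}$ range over an $N$-dimensional real
space of bounded textures with a common bounded support, for example a voxel
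model. By the theorem, the real and imaginary parts of the first-order
$A_{ab}/\epsilon_1$ at the points of $U$ separate the elements of this space.
Some $N$ of them therefore form a basis of its dual. The largest of these $N$
readings is at least $c_N\|{\bf m}\|_\infty$ in modulus, where $c_N>0$ does
not depend on $\epsilon_1$.

Let ${\cal E}$ be the largest $\|{\bf E}_a\|\|{\bf E}_b\|$ among these
readings. For $|{\bf m}|\le1$, the term $n=2j$ of Eq.~(\ref{born}), divided
by $\epsilon_1$, has Lipschitz constant at most $(2j+1)\eta^{2j}{\cal E}$.
Summing over $j\ge1$ shows that the exact readings $Y_i$ obey
\be
 \max_i|Y_i[{\bf m}]-Y_i[{\bf m}']|\ge
 \left(c_N-\frac{3\eta^2{\cal E}}{(1-\eta^2)^2}\right)
 \|{\bf m}-{\bf m}'\|_\infty .
\ee
When the bracket is positive, $N$ real measurements determine the texture
uniquely and stably, to all orders in $\epsilon_1$.

\section{Dipole limit}
\label{dipole}

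The preceding proof is not constructive. To obtain explicit formulas we now
neglect retardation, which requires the tip, its height and the texture to be
small compared with the wavelength and the skin depth.

Part of the magnetization then becomes invisible, for any tip. Add to
${\bf m}$ a gradient $\nabla\psi$, where $\psi$ is Lipschitz with bounded
support in $z\ge0$. All electric fields are now gradients, and
\be
 \int\nabla\psi\cdot(\nabla\phi\times\nabla\phi')\,d^3r=0
\ee
for any potentials $\phi,\phi'$. The weak form of the field equation and the
amplitudes are therefore unchanged, to all orders in $\epsilon_1$. So only
$\nabla\times{\bf m}$, including surface currents, can be measured. With
retardation the first-order signal of a gradient is
$-\epsilon_1\int\psi\,({\bf E}_b\cdot\nabla\times{\bf E}_a-
{\bf E}_a\cdot\nabla\times{\bf E}_b)$, which by the theorem does not vanish
identically. The gradient part is thus seen through the optical magnetic
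field.

We next show that a small sphere recovers all of $\nabla\times{\bf m}$. Let
its radius be $R$, and let $h$ be the height of its center. In the
point-dipole model its polarizabilities, including the image dipole,
are~\cite{JAP}
\be
 \alpha_\|=\frac{\alpha_0}{1-\alpha_0\beta/32\pi h^3},\quad
 \alpha_\perp=\frac{\alpha_0}{1-\alpha_0\beta/16\pi h^3},\quad
 \alpha_0=4\pi R^3\frac{\epsilon_T-1}{\epsilon_T+2},\quad
 \beta=\frac{\epsilon_S-1}{\epsilon_S+1}.
\ee
Let $\bar{\bf e}_a$ be the field ${\bf E}_a^0$ just outside the surface.
These three vectors are independent, because $\rho_p\ne\pm1$. The induced
dipole is
${\bf d}_a={\rm diag}(\alpha_\|,\alpha_\|,\alpha_\perp)\bar{\bf e}_a$. With
${\bf D}={\bf r}-{\bf r}_0$, the field in the sample is
\be
 {\bf E}_a=\Lambda\bar{\bf e}_a+\tau\,\Gamma{\bf d}_a,\quad
 \Lambda={\rm diag}(1,1,\epsilon_S^{-1}),\quad
 \tau=\frac{2}{\epsilon_S+1},\quad
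 \Gamma=\nabla\nabla\frac1{4\pi D}.
\ee
The matrix $4\pi D^3\Gamma$ has the eigenvalue $2$ along ${\bf D}$ and $-1$
across it. Its cofactor matrix, familiar in this role from the Hall effect in
composites~\cite{Briane}, therefore gives
\be
 \Gamma{\bf d}_a\times\Gamma{\bf d}_b=
 \frac{3\hat{\bf D}\hat{\bf D}-2}{16\pi^2D^6}\,({\bf d}_a\times{\bf d}_b).
\ee
Dropping the term that does not depend on the tip, we find from
Eq.~(\ref{signal}), to first order,
\be
 \frac{A_{ab}}{\epsilon_1}=\tau\left[
 ({\bf d}_b\cdot\nabla_0)(\Lambda\bar{\bf e}_a\cdot{\bf a})-
 ({\bf d}_a\cdot\nabla_0)(\Lambda\bar{\bf e}_b\cdot{\bf a})\right]
 +\tau^2({\bf d}_a\times{\bf d}_b)\cdot{\bf T}.
 \label{Adip}
\ee
Here $\nabla_0$ acts on the ${\bf r}_0$ dependence of
\be
 {\bf a}=\nabla_0\times\!\int\frac{{\bf m}\,d^3r}{4\pi D},\qquad
 {\bf T}=\int\frac{3\hat{\bf D}\hat{\bf D}-2}{16\pi^2D^6}\,{\bf m}\,d^3r
 =\frac{1}{128\pi^2}\nabla_0\times\nabla_0\times\!\int\frac{{\bf m}\,d^3r}{D^4}.
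 \label{aT}
\ee
The last form follows from
$(\nabla\nabla-\nabla^2)D^{-4}=8(3\hat{\bf D}\hat{\bf D}-2)D^{-6}$.

These quantities have a simple meaning. The field ${\bf a}$ is the vector
potential of ${\bf b}=\nabla\times{\bf a}={\bf B}/\mu_0M_s$, the static
magnetic induction of the sample. Away from the origin, $-1/\pi^2D^4$ is the
kernel of $(-\nabla^2)^{1/2}$. Since
$\nabla\times\nabla\times{\bf m}=-\nabla^2{\bf b}$,
\be
 {\bf T}=-\frac1{128}\,(-\nabla^2)^{3/2}\,{\bf b}.
 \label{frac}
\ee
The ordinary Kerr effect thus measures a harmonic field, whose values at one
height fix those at all others. The tip Kerr effect measures a fractional
power of the Laplacian, which is sensitive to ${\bf B}$ inside the sample.
That such potentials determine their sources goes back to
Riesz~\cite{Riesz}, and has been used for other problems with coincident
source and detector~\cite{Bukhgeim}.

To invert Eq.~(\ref{Adip}), write
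$A_{ab}=\epsilon_1\,{\bf g}\cdot(\bar{\bf e}_a\times\bar{\bf e}_b)$ and
Fourier transform in ${\bf X}$. For ${\bf Q}\ne0$ we use components $1,2,3$
along $\hat{\bf Q}$, $\zh\times\hat{\bf Q}$ and $\zh$, and define
\be
 {\bf f}=\frac1\tau\left(\frac{\hat g_1}{\alpha_\perp},
 \frac{\hat g_2}{\alpha_\perp},\frac{\hat g_3}{\alpha_\|}\right),\qquad
 \tilde{\bf m}(\nu)=\int_0^t\hat{\bf m}({\bf Q},z)\,e^{-\nu z}dz .
\ee
With $Z=h+z$, the transform of $1/4\pi D$ is $e^{-QZ}/2Q$. That of $D^{-4}$
is
\be
 \frac{\pi QK_1(QZ)}{Z}=\pi\int_Q^\infty\sqrt{\nu^2-Q^2}\,e^{-\nu Z}d\nu .
\ee
On each exponential $e^{-\nu Z}$, the operator $\nabla_0$ acts as
$(iQ,0,\nu)$. Equations (\ref{Adip}) and (\ref{aT}) become
\be
 {\bf f}=\frac{Q}{2}e^{-Qh}
 \begin{pmatrix}1&0&-i\\0&\xi&0\\-i&0&-1\end{pmatrix}\tilde{\bf m}(Q)
 -\gamma\int_Q^\infty\! d\nu\sqrt{\nu^2-Q^2}\,e^{-\nu h}
 \begin{pmatrix}\nu^2&0&-iQ\nu\\0&\nu^2-Q^2&0\\-iQ\nu&0&-Q^2\end{pmatrix}
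 \tilde{\bf m}(\nu),
 \label{transfer}
\ee
where $\xi=1-\alpha_\|/\epsilon_S\alpha_\perp$ and
$\gamma=\tau\alpha_\|/128\pi$.

For large $h$ the integral is $O(h^{-3/2}e^{-Qh})$, while
$\xi\to1-1/\epsilon_S\ne0$. The limit of $e^{Qh}{\bf f}$ therefore gives
$\tilde m_1(Q)-i\tilde m_3(Q)$ and $\tilde m_2(Q)$, and with them the first
term at every height. We subtract that term, divide by $\gamma$, and invert
the Laplace transform in $h$. This yields $\tilde m_2(\nu)$ and
$\nu\tilde m_1(\nu)-iQ\tilde m_3(\nu)$ for all $\nu>Q$. The vector
\be
 \big(-\nu\tilde m_2,\;\nu\tilde m_1-iQ\tilde m_3,\;iQ\tilde m_2\big)
\ee
is the Laplace transform in $z$ of the lateral transform of
$\nabla\times{\bf m}$. A second inversion thus recovers
$\nabla\times{\bf m}$, and hence ${\bf B}$, throughout the sample.

For a film whose magnetization does not depend on $z$ in $0\le z\le t$, one
height is enough. Then $\tilde{\bf m}(\nu)=w(\nu)\hat{\bf m}({\bf Q})$ with
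$w=(1-e^{-\nu t})/\nu>0$. Define
\be
 I_n=\int_Q^\infty\!\nu^n\sqrt{\nu^2-Q^2}\,e^{-\nu h}w(\nu)\,d\nu,\qquad
 w_0=\frac{e^{-Qh}w(Q)}{2Q},\qquad H_n=w_0Q^n-\gamma I_n .
\ee
Equation (\ref{transfer}) has the solution
\be
 \hat m_1=\frac{QH_0f_1-iH_1f_3}{Q\,\delta},\qquad
 \hat m_3=-\frac{iQH_1f_1+H_2f_3}{Q^2\,\delta},\qquad
 \hat m_2=\frac{f_2}{\xi w_0Q^2-\gamma(I_2-Q^2I_0)},
 \label{film}
\ee
where
\be
 \delta=H_0H_2-H_1^2=\gamma\left[\gamma\,(I_0I_2-I_1^2)
 -w_0\,(I_2-2QI_1+Q^2I_0)\right].
\ee
The $I_n$ and $w_0$ are real and positive, and $I_0I_2>I_1^2$ by the
Cauchy--Schwarz inequality. Hence
$|\delta|\ge|\gamma|\,|\im\gamma|\,(I_0I_2-I_1^2)$, and the last denominator
in Eq.~(\ref{film}) has modulus at least $|\gamma|\,|\im(\xi/\gamma)|w_0Q^2$.
If $\gamma$ and $\xi/\gamma$ are not real, all three components are recovered
at every ${\bf Q}\ne0$.

\section{Results and discussion}
\label{results}

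\subsection{Information content and resolution}

With retardation, the microscope determines ${\bf m}$ completely. In the
nonretarded dipole limit it determines exactly $\nabla\times{\bf m}$, which
is the most that any tip can give without retardation. Both results rest on
the tip Kerr effect. Setting $\gamma=0$ in Eq.~(\ref{transfer}) leaves a
singular matrix that acts on one weighted average over depth. Its null vector
$\hat m_1=i\hat m_3$ is the one-sided flux pattern of
Mallinson~\cite{Mallinson}, which also escapes a stray-field probe. The tip
Kerr effect makes this pattern visible, with a relative strength of order
$(R/h)^3/|\epsilon_S|$.

Equation (\ref{aT}) also gives the point spread functions of the dipole
model. Let $x$ be the lateral distance, in units of $h$, from a perpendicular
moment at the surface. In $g_z$, the ordinary term has the profile
$(2-x^2)/(1+x^2)^{5/2}$ and the tip term has the profile
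$(1-2x^2)/(1+x^2)^4$. Their full widths at half maximum are $1.0h$ and
$0.68h$. For $h\approx10$~nm these are about 10~nm and 7~nm.

At fixed $h$ and large $Q$, Laplace's method gives
$I_0I_2-I_1^2\sim3I_0^2/2h^2$, and each $I_n$ behaves as $e^{-Qh}$ times a
power of $Q$. The inversion (\ref{film}) therefore amplifies noise by
$e^{Qh}$ times a power of $Q$. To leading logarithmic order, the shortest
recoverable period is $2\pi h/\ln({\rm SNR})$, where SNR is the
signal-to-noise ratio. These widths and rates belong to the dipole model. A
sphere close to contact requires the higher multipoles, which the theorem
includes but Sec.~\ref{dipole} does not.

\subsection{Experimental implications}

Each $A_{ab}$ compares the two directions of travel around one optical loop.
It can be measured with a Sagnac arrangement that records both amplitude and
phase. The cancellation of the background needs no knowledge of the tip, and
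is as accurate as the reciprocity of the optics. Scans over all three tip
coordinates have been carried out in nonmagnetic near-field
microscopy~\cite{Wang}.

Near 1.5~eV, iron has $|\epsilon_1|\approx1.4$ (Table~I of
Ref.~\onlinecite{JAP}) and $\epsilon_S\approx-3+20i$~\cite{JC}. Thus
$\eta\approx0.07$, and the factor $\eta^2/(1-\eta^2)$ in Eq.~(\ref{signal})
is about $0.005$. For a silver tip, $\alpha_\|$ is nearly real, $\xi$ is
close to one, and $\tau$ is nearly imaginary. The phase conditions for
Eq.~(\ref{film}) then hold with a wide margin.

The symmetric part of $S_{ab}$ determines, by the same theorem, the symmetric
part of $V$. This contains structural inhomogeneity and also the magnetic
linear birefringence through which antiferromagnetic order is observed.
Unlike $A_{ab}$, it lies on the background $S^{(0)}_{ab}$, which must be
calibrated.

Several limitations should be kept in mind. The reconstruction assumes a
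known tip and a flat, homogeneous host. The theorem is first order in $V$, as
is Ref.~\onlinecite{JAP}, and Sec.~\ref{higher} removes this restriction only
for finitely many unknowns and small enough $\eta$. We have not shown that
the exceptional angles and sizes are absent, although one nonzero value of
$\Delta(p)$ settles the matter for a given tip. Finally, recovery in depth
requires Laplace inversion and is severely ill conditioned. We give no
general bound on the number of layers that noisy data can resolve.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we show that $\Delta\not\equiv0$ in cases (a) and (b). Replacing the
three incident fields by independent linear combinations multiplies $\Delta$
by a nonzero constant. Both cases will reduce to three form factors
${\bf F}_x,{\bf F}_y,{\bf F}_z$ with the structure
\be
 \sh\cdot{\bf F}_e=f_s\,\sh\cdot{\bf e},\quad
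 {\bf v}_-\cdot{\bf F}_e=pf_p\,\qh\cdot{\bf e},\quad
 \sh\cdot{\bf F}_z=0,\quad {\bf v}_-\cdot{\bf F}_z=-qf_0,
 \label{struct}
\ee
where ${\bf e}=\hat{\bf x},\hat{\bf y}$, and $f_s,f_p,f_0$ depend only on
$p$. Put $\kappa_s=c_sf_s$, $\kappa_p=pp_Sc_pf_p$ and $\kappa_0=qc_pf_0$.
Apart from a factor $i$, the vectors $W{\bf F}$ at $\pm{\bf q}$ are
\be
 \kappa_s(\sh\cdot{\bf e})\,\sh+\frac{\kappa_p}{p_S}(\qh\cdot{\bf e})\,
 {\bf n}_\mp\quad\mbox{for }{\bf F}_e,\qquad
 \mp\kappa_0\,{\bf n}_\mp\quad\mbox{for }{\bf F}_z .
\ee
We evaluate $\mu'=-{\cal L}\mu$ by noting that terms odd in $\qh$ average to
zero.

Let ${\bf c}=(\mu_{xz},\mu_{yz})$ and $\bar{\bf c}=(\mu_{zx},\mu_{zy})$. Then
\be
 {\bf c}'=\frac{q\kappa_0}{2}
 \left[\kappa_s{\bf c}+\kappa_p({\bf c}-\bar{\bf c})\right],\qquad
 \bar{\bf c}'=\frac{q\kappa_0}{2}
 \left[\kappa_s\bar{\bf c}-\kappa_p({\bf c}-\bar{\bf c})\right].
\ee
So ${\bf c}+\bar{\bf c}$ is multiplied by $q\kappa_0\kappa_s/2$, and
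${\bf c}-\bar{\bf c}$ by $q\kappa_0(\kappa_s+2\kappa_p)/2$.

The in-plane block $\mu_\|$ and the element $\mu_{zz}$ transform as
\begin{align}
 \mu_\|'&=\frac{(\kappa_s+\kappa_p)^2}{4}\,\mu_\|
 +\frac{(\kappa_s-\kappa_p)^2}{4}\,\overline{\Pi\mu_\|\Pi}
 -\frac{q^2\kappa_p^2}{2p_S^2}\,\mu_{zz}\,1_\|,\\
 \mu'_{zz}&=-\kappa_0^2\left(\tfrac12p_S^2\,{\rm tr}\,\mu_\|
 -q^2\mu_{zz}\right),
\end{align}
where $\Pi=\qh\qh-\sh\sh$. The average $\overline{\Pi\mu_\|\Pi}$ equals
$\mu_\|$, $-\mu_\|$ or $0$ when $\mu_\|$ is a multiple of the identity,
antisymmetric, or symmetric and traceless, respectively. The antisymmetric
part is thus multiplied by $\kappa_s\kappa_p$, and the symmetric traceless
part by $(\kappa_s+\kappa_p)^2/4$. The remaining pair
$(\frac12{\rm tr}\,\mu_\|,\mu_{zz})$ is multiplied by
\be
 \begin{pmatrix}(\kappa_s^2+\kappa_p^2)/2&-q^2\kappa_p^2/2p_S^2\\
 -\kappa_0^2p_S^2&\kappa_0^2q^2\end{pmatrix},
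\ee
whose determinant is $q^2\kappa_0^2\kappa_s^2/2$. Collecting the nine
dimensions, we find, up to a nonzero constant,
\be
 \Delta=(q\kappa_0)^6\,\kappa_s^5\,\kappa_p\,
 (\kappa_s+\kappa_p)^4\,(\kappa_s+2\kappa_p)^2 .
 \label{det}
\ee
As $q\to0$, both $c_s$ and $pp_Sc_p$ tend to $k/(1+\sqrt{\epsilon_S})$. Hence
$\Delta\ne0$ for small real $q>0$, provided that
\be
 f_s(k)=f_p(k)\ne0,\qquad f_0(k)\ne0 .
 \label{cond}
\ee

\emph{Case (a).} Place the origin of ${\bf u}$ on the axis of the tip, and
use the combinations
\be
 {\bf w}_e=\tfrac23\sum_a(\qh_a\cdot{\bf e})\,{\bf w}_a,\qquad
 {\bf w}_z=-\frac{1}{3\sin\theta}\sum_a{\bf w}_a .
\ee
They are analytic in $\theta$ on the closed interval $[0,\pi/2]$. At
$\theta=0$ they become ${\bf e}\,e^{iku_z}$ and
$(\zh-\frac{i}{2}k{\bf u}_\|)e^{iku_z}$. For these limiting fields, rotation
and mirror symmetry give the structure (\ref{struct}).

In the forward direction,
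$f_s(k)=f_p(k)=\langle{\bf w}_e,{\cal T}{\bf w}_e\rangle$. Moreover
$\langle{\bf w}_a,{\bf P}\rangle={\bf v}_-\cdot{\bf F}[{\bf P}]({\bf q}_a)/k$
for any ${\bf P}$. Taking ${\bf P}={\cal T}{\bf w}_z|_{\theta=0}$ gives
$\langle{\bf w}_z(\theta),{\bf P}\rangle=f_0(k\cos\theta)$, so that
$f_0(k)=\langle{\bf w}_z,{\cal T}{\bf w}_z\rangle$ at $\theta=0$. By
Eq.~(\ref{ext}), the conditions (\ref{cond}) hold. For a suitable fixed $p$,
the determinant is therefore an analytic function of $\theta$ that is nonzero
at $\theta=0$. It has only finitely many zeros in $[0,\pi/2]$.

\emph{Case (b).} Scale the tip to $\ell\Omega$. In the coordinate
${\bf u}/\ell$, the operator $G_0$ is that of $\Omega$ at wave number
$k\ell$. It is an entire function of $\ell$, since its difference from the
static operator is a convergent power series of weakly singular kernels. The
passivity estimate holds for every $\ell\ge0$, so ${\cal T}$ and
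$\ell^{-3}{\bf F}_a$ are real analytic on $[0,\infty)$.

At $\ell=0$ we have $\ell^{-3}{\bf F}_a=\alpha{\bf e}_a$, where $\alpha$ is
the static polarizability tensor of $\Omega$. It is invertible by
Eq.~(\ref{ext}). Linear combinations of the $\alpha{\bf e}_a$ thus give the
three Cartesian unit vectors, which satisfy Eq.~(\ref{struct}) with
$f_s=f_p=f_0=1$. For a suitable fixed $p$, the function $\ell^{-54}\Delta$ is
therefore analytic and nonzero at $\ell=0$. Its zeros form a discrete set
that stays away from $\ell=0$.

\end{document}
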